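\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\de{\delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\bj{\mathbf{j}}
\def\bo{\mathbf{0}}
\def\tW{\widetilde W}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title[Matrix-valued polynomials with shift operators]
{A classification of matrix-valued orthogonal polynomials with shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list all continuous, positive definite and exponentially integrable matrix weights on the whole real line whose orthogonal polynomials have orthogonal derivatives. The irreducible solutions of size $N$ form one explicit family of Hermite type for each ordered factorisation of $N$. Without any assumption on the measure, we also list the weights for which the derivatives of every order are orthogonal with diagonal squared norms. This adds families of Laguerre and Jacobi type. The matrix-valued Hermite and Gegenbauer polynomials with shift operators that were known before belong to the factorisation with one factor.

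For each family we give the three-term recurrence relation, the squared norms, the weight, a Rodrigues formula and commuting second-order differential operators. The proofs rest on the matrix-valued Pearson equation and its shift operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of matrix-valued orthogonal polynomials goes back to Krein \cite{Krein}, see \cite{DamaPS} for a survey. Each characterisation of the Hermite, Laguerre and Jacobi polynomials leads to a classification problem in this theory. For Bochner's characterisation by a differential operator, Casper and Yakimov \cite{CaspY} describe the solutions up to Darboux transformations under a fullness assumption, see also \cite{BonoP}. Hahn \cite{Hahn} characterised the same polynomials by the orthogonality of their derivatives. We call this the Hahn property, and Hahn's problem is to find the matrix weights that have it.

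Cantero, Moral and Vel\'azquez \cite{CantMV} relate the Hahn property to a Pearson equation $(W\Phi)'=W\Psi$, where $\Phi$ and $\Psi$ are matrix polynomials of degree at most two and one. They prove a conjecture of Dur\'an and Gr\"unbaum \cite{DuraG}, by which a scalar $\Phi$ only gives direct sums of scalar weights. For non-scalar $\Phi$ the literature consists of examples. Koelink, de los R\'\i os and Rom\'an \cite{KoelRR} use the derivative and its adjoint as shift operators to obtain matrix-valued Gegenbauer polynomials of arbitrary size, see also \cite{PruiR}. Hermite and Laguerre analogues are given in \cite{IsmaKR}, \cite{KoelR}, and families of size two in \cite{CaldC}, \cite{PachZ}. These constructions start from a given form of the weight or of a differential operator, and they leave open which other solutions exist.

In this paper we solve Hahn's problem for weights on the whole real line, in every size. On a half-line and on a bounded interval we solve it for families with diagonal squared norms, which is the situation of \cite{KoelRR}. The answer is an explicit list. There is one family of each type for every ordered factorisation $N=(d_1+1)\cdots(d_r+1)$ of the size. The polynomials of \cite{IsmaKR} and the irreducible blocks of \cite{KoelRR} have $r\leq 1$, and as far as we know the families with $r\geq2$ are new.

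We illustrate the method with the monic Jacobi polynomials. Put $\nu=\frac12(\alpha+\beta)$, $\theta=\frac12(\alpha-\beta)$ and $z=n+\nu$. The recurrence coefficients are
\[
B_n=n\,a(z)-(n+1)\,a(z+1),\qquad C_n=\frac{n(n+2\nu)}{4z^2-1}\,\chi(z),
\]
with $a(z)=\theta/z$ and $\chi(z)=1-\theta^2/z^2$. The derivative maps $(n,\nu)$ to $(n-1,\nu+1)$, so it fixes $z$, $a$ and $\chi$. In \cite{KoelRR} this invariance, combined with the Pearson equation, gives the squared norms and the recurrence for a known weight. We use it with $a$ and $\chi$ as unknown matrix-valued functions. The Pearson equation makes $a$ rational. The orthogonality of both the polynomials and their derivatives then turns the coefficients in the partial fraction expansion of $a$ into ladder operators on $\C^N$, and these can be classified.

Sections \ref{sec:families} and \ref{sec:classification} contain the statements. The first of these introduces the families, and the second gives the classification. Section \ref{sec:shift} translates the Hahn property into two difference equations. The results of Section \ref{sec:families} are proved in Section \ref{sec:proofsfamilies}, and those of Section \ref{sec:classification} in Section \ref{sec:proofsclass}. Two explicit verifications are placed in the appendices.

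\begin{rmk}
The matrices in Definition \ref{def:data} have the shape of the Gelfand--Tsetlin formulas for the Yangian $Y(\mathfrak{gl}_2)$ and the twisted Yangian $Y^+(2)$, see \cite{Mole}, \cite{NazaT}. Section \ref{ssec:lowest} is modelled on the usual highest weight argument, but no result on Yangians is used. Lemma \ref{lem:difference} uses a block tridiagonal representation of the Jordan plane, and the scalar representations of this kind are studied in \cite{Beau}.
\end{rmk}

\section{The matrix-valued Hermite, Laguerre and Jacobi polynomials}\label{sec:families}

A \emph{weight} is a positive semidefinite $N\times N$ matrix measure $W$ on $\R$, with finite moments, such that $\langle p,q\rangle_W=\int q^*\,dW\,p$ is an inner product on $\C^N[x]$. We write $\partial=d/dx$ and let operators act from the left, so our formulas are adjoint to those in \cite{KoelRR}. The monic orthogonal polynomials $P_n$ and their squared norms $H_n=\int P_n^*\,dW\,P_n$ satisfy
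\begin{gather}
xP_n=P_{n+1}+P_nB_n+P_{n-1}C_n,\qquad P_{-1}=0,\quad P_0=I,\label{eq:rec}\\
H_n=H_{n-1}C_n>0,\qquad H_nB_n=B_n^*H_n.\label{eq:favard}
\end{gather}
Conversely, by Favard's theorem \cite{DuraL}, \eqref{eq:rec} and \eqref{eq:favard} imply that the $P_n$ are orthogonal for some weight, with squared norms $H_n$.

Two weights are \emph{equivalent} if they differ by an affine change of variable and a congruence $W\mapsto U^*WU$ with $U$ constant and invertible. A weight is \emph{irreducible} if only scalar matrices commute with all $P_n$, or equivalently with all $H_0^{-1}\int x^j\,dW$. After a congruence, every weight has the moments of a direct sum of irreducible weights.

We treat the Hermite, Laguerre and Jacobi cases together, using the following notation.
\[
\begin{array}{c|cccccc}
 &\eta(z)&\de(z,\xi)&\ell(n)&u(z)&\chi^\circ(z)&\om_0\\ \hline
\text{(H)}&z&1&1&-z&1&-\infty\\
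\text{(L)}&z&1&1&-z&z&0\\
\text{(J)}&z^2&z+\xi&n+2\nu+1&1/z&1-\theta^2/z^2&|\theta|
\end{array}
\]
Note that $\eta(z)-\eta(\xi)=(z-\xi)\de(z,\xi)$. According to the degree of $\eta$ we speak of the \emph{linear} and the \emph{quadratic} case. Put
\begin{equation}\label{eq:fgrho}
f_\xi(z)=\frac1{z-\xi},\qquad g_\xi(z)=\frac1{\de(z,\xi)},\qquad
\rho_\xi(z)=\frac{\eta(z)-\eta(\xi-1)}{\eta(z)-\eta(\xi+1)}.
\end{equation}

\begin{defn}\label{def:data}
Let $r\geq0$ and let $d_1,\dots,d_r$ be positive integers. Take real numbers $\nu,\mu_1,\dots,\mu_r$, and a real $\theta$ in case (J), such that with $\om_i=\mu_i+d_i$
\begin{equation}\label{eq:parameters}
\om_0<\mu_1<\om_1<\mu_2<\dots<\mu_r<\om_r<\nu+1.
\end{equation}
For $r=0$ this means $\om_0<\nu+1$. The $i$-th \emph{string} is $\{\mu_i,\mu_i+1,\dots,\om_i-1\}$, and $\Xi$ is the union of the strings. Let $N=\prod_i(d_i+1)$, and label the standard basis of $\C^N$ as $e_\bj$, where $\bj=(j_1,\dots,j_r)$ and $0\leq j_i\leq d_i$. Let $[\bj]\subset\Xi$ consist of the first $j_i$ elements of the $i$-th string, for all $i$.

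The diagonal matrix $\chi(z)$ has the entries
\[
\chi_\bj(z)=\chi^\circ(z)\prod_{i=1}^r\frac{\eta(z)-\eta(\om_i)}{\eta(z)-\eta(\mu_i)}\prod_{\xi\in[\bj]}\rho_\xi(z),
\]
which we also view as rational functions of $y=\eta(z)$. For $\xi$ in the $i$-th string put
\[
R_\xi e_\bj=\Bigl(\frac{-1}{\de(\xi+1,\xi)}\Res_{y=\eta(\xi)}\chi_\bj\Bigr)^{1/2}e_{(j_1,\dots,j_i+1,\dots,j_r)}\qquad\text{if }\xi=\mu_i+j_i,
\]
and $R_\xi e_\bj=0$ otherwise. Let $L_\xi=R_\xi^*$. The diagonal matrices $E$ and $A_0$ are
\begin{align*}
\text{(H)}\quad& E=0,&& A_0=0,\\
\text{(L)}\quad& Ee_\bj=\textstyle\sum_i(2j_i-d_i)\,e_\bj,&& A_0=I,\\
\text{(J)}\quad& E=0,&& A_0e_\bj=\theta\prod_{i=1}^r\frac{\om_i}{\mu_i}\prod_{\xi\in[\bj]}\frac{\xi-1}{\xi+1}\,e_\bj.
\end{align*}
Finally, we set
\begin{equation}\label{eq:a}
a(z)=-E+u(z)A_0+\sum_{\xi\in\Xi}\bigl(f_\xi(z)R_\xi+g_\xi(z)L_\xi\bigr).
\end{equation}
\end{defn}

The number under the square root is positive, see Appendix \ref{app:relations}. The functions $a$ and $\chi$ do not depend on $\nu$.

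\begin{thm}\label{thm:recurrence}
Let $P_n^{(\nu)}$ be generated by \eqref{eq:rec} with
\[
B_n=n\,a(n+\nu)-(n+1)\,a(n+\nu+1),\qquad
C_n=\frac{n\,\ell(n-1)}{\ell(2n)\,\ell(2n-2)}\,\chi(n+\nu),
\]
where $B_0=-a(\nu+1)$ and $C_1=\chi(\nu+1)/\ell(2)$.

\noindent{\rm(i)} The $P_n^{(\nu)}$ are orthogonal for an irreducible weight $W^{(\nu)}$, with diagonal squared norms
\[
H_n^{(\nu)}=H_0^{(\nu)}C_1\cdots C_n,\qquad
H_0^{(\nu)}e_\bj=\prod_{\xi\in[\bj]}\frac{\nu+1-\xi}{\de(\nu+1,\xi)}\,e_\bj.
\]
{\rm(ii)} $\partial P_n^{(\nu)}=n\,P_{n-1}^{(\nu+1)}$.
\end{thm}

For the differential operators and the weight we put $R=\sum_\xi R_\xi$, $L=R^*$ and
\[
\begin{array}{c|cccc}
 &\sigma(x)&\tau(x)&M&w_t(x)\text{ is a multiple of}\\ \hline
\text{(H)}&1&-x&-L&e^{-(x-t)^2/2}\\
\text{(L)}&x&\nu+1-x&\frac12E-L&x^{\nu+t}e^{-x}\\
\text{(J)}&1-x^2&-(2\nu+2)x&-A_0-R-L&(1-x)^{\nu-t/2}(1+x)^{\nu+t/2}
\end{array}
\]
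Here $w_t$ is normalised to have integral $1$ over the interval where $\sigma>0$.

\begin{thm}\label{thm:operators}
For every $y\in\C$ there is a differential operator $D(y)$ of order at most two such that, for all $n$ and $\bj$,
\[
D(y)\,P_n^{(\nu)}e_\bj=\bigl(y-\eta(n+\nu+\tfrac12)\bigr)\prod_{i=1}^r\bigl(y-\eta(\mu_i+j_i-\tfrac12)\bigr)\,P_n^{(\nu)}e_\bj.
\]
Moreover, let $Ve_\bj=\sum_i\eta(\mu_i+j_i-\frac12)\,e_\bj$ and $\cD=\sigma\partial^2+(\tau+2M)\partial-V$. Then
$\cD P_n^{(\nu)}=-P_n^{(\nu)}\bigl(n\ell(n)+V\bigr)$.
\end{thm}

Let $\cM$ be the linear map $X\mapsto M^*X+XM$ on the space of $N\times N$ matrices. We substitute it for $t$ in $w_t(x)$ by the holomorphic functional calculus.

\begin{thm}\label{thm:weight}
The weight $W^{(\nu)}$ is determined by its moments. It is concentrated on the interval where $\sigma>0$, and there it has the positive definite density
\[
W^{(\nu)}(x)=w_{\cM}(x)\bigl(H_0^{(\nu)}\bigr).
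\]
The polynomials are given by the Rodrigues formula
\[
W^{(\nu)}P_n^{(\nu)}=\frac{(-1)^n}{n!}\bigl(\partial^nW^{(\nu+n)}\bigr)\bigl(H_0^{(\nu+n)}\bigr)^{-1}H_n^{(\nu)}.
\]
\end{thm}

\begin{rmk}
The smallest family with $r\geq2$ has $N=4$. In case (H) put $l_i=\nu-\mu_i$, so that $l_2>0$ and $l_1>l_2+1$. The weight is congruent to
\[
e^{-x^2/2}\,e^{xA^*}\operatorname{diag}(1,l_1,l_2,l_1l_2)\,e^{xA},\qquad
A=\begin{pmatrix}0&c_-&c_+&0\\0&0&0&c_-\\0&0&0&c_+\\0&0&0&0\end{pmatrix},
\]
where $c_\pm^2=1\pm(l_1-l_2)^{-1}$. The derivative raises both $l_1$ and $l_2$ by one.
\end{rmk}

\section{The classification}\label{sec:classification}

A weight $W$ has the \emph{Hahn property} if the derivatives $P_n'$, $n\geq1$, are orthogonal for some weight $\tW$. This property passes to direct sums and to direct summands, so we only consider irreducible weights. The following form of the Pearson equation is essentially contained in \cite{CantMV}, and we include a short proof in Section \ref{ssec:Pearson}.

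\begin{prop}\label{prop:Pearson}
If $W$ has the Hahn property, there are matrix polynomials $\Phi=\phi x^2+\Phi_1x+\Phi_0$ and $\Psi=\psi x+\Psi_0$ such that for all $p,q\in\C^N[x]$
\begin{equation}\label{eq:Pearson}
\langle p,q\rangle_{\tW}=\langle p,\Phi q\rangle_W,\qquad
\langle p',q\rangle_{\tW}=-\langle p,\Phi q'+\Psi q\rangle_W.
\end{equation}
Put $\la_n=\psi+(n-1)\phi$ and $\La_n=n\la_n$. Then
\begin{equation}\label{eq:ode}
\Phi P_n''+\Psi P_n'=P_n\La_n,\qquad \int (P_n')^*\,d\tW\,P_n'=-H_n\La_n.
\end{equation}
In particular, $\la_n$ is diagonalisable with negative eigenvalues for $n\geq1$.
\end{prop}

\begin{thm}\label{thm:classification}
For an irreducible weight $W$ the following statements are equivalent.

\noindent{\rm(i)} After a congruence, each of the sequences $(\partial^kP_n)_{n\geq k}$, $k\geq0$, is orthogonal with diagonal squared norms for some weight.

\noindent{\rm(ii)} $W$ has the Hahn property, and $\tW$ can be chosen so that $\phi$ is a scalar multiple of $\psi$, possibly zero.

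\noindent{\rm(iii)} $W$ is equivalent to one of the weights $W^{(\nu)}$ of Section \ref{sec:families}.

\noindent The parameters in {\rm(iii)} are determined by $W$, except for the sign of $\theta$ and, in case {\rm(H)}, a common translation of $\nu,\mu_1,\dots,\mu_r$.
\end{thm}

On the whole real line the condition on $\phi$ holds automatically.

\begin{thm}\label{thm:line}
Let $W$ be an irreducible weight with a continuous positive definite density on $\R$, and assume that $e^{c|x|}W(x)$ is integrable for some $c>0$. Then $W$ has the Hahn property if and only if it is equivalent to a weight $W^{(\nu)}$ of type {\rm(H)}.
\end{thm}

So on the real line each ordered factorisation of $N$ into $r$ factors greater than one contributes a family with $r$ real parameters, and there are no other irreducible solutions. In particular, orthogonality of the first derivatives forces the derivatives of all orders to be orthogonal for positive definite weights, with simultaneously diagonal squared norms.

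\begin{rmk}
The families of \cite{IsmaKR} are of type (H) with $r=1$. Next take the matrix-valued Gegenbauer polynomials of \cite{KoelRR} of size $2l+1$ and parameter $\nu_0$. Comparing the coefficients $C_n$ shows that their irreducible blocks of size at least two are of type (J), with $r=1$, $\nu=\nu_0+l-\frac12$ and $\om_1=l+\frac12$. Here $(\theta,\mu_1)$ is $(0,\frac12)$ or $(0,\frac32)$ for integer $l$, and $(\pm\frac12,1)$ otherwise.
\end{rmk}

\begin{rmk}
The condition on $\phi$ cannot be omitted from Theorem \ref{thm:classification}. The weight
$x^\alpha e^{-x}\left(\begin{smallmatrix}1&x\\x&x^2+cx\end{smallmatrix}\right)$ on $(0,\infty)$, with $\alpha>-1$ and $c>0$, has the Hahn property, and the derivative raises $\alpha$ and $c$ by one. Here $\phi$ is nilpotent and non-zero, as it is for the families in \cite{KoelR}. On a half-line or a bounded interval we do not classify the solutions for which $\phi$ is not a multiple of $\psi$.
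\end{rmk}

\section{Shift operators and difference equations}\label{sec:shift}

\subsection{The Pearson equation}\label{ssec:Pearson}

\begin{proof}[Proof of Proposition \ref{prop:Pearson}]
The functional $p\mapsto\langle p',q\rangle_{\tW}$ vanishes on the columns of $P_n$ for $n>\deg q+1$. So it equals $-\langle p,Sq\rangle_W$ for a unique polynomial $Sq$, and $\deg Sq\leq\deg q+1$. From $p=(xp)'-xp'$ we get $\langle p,q\rangle_{\tW}=\langle p,[S,x]q\rangle_W$. Hence $[S,x]$ commutes with $x$, and it is multiplication by a polynomial $\Phi$ of degree at most two. Then $S-\Phi\partial$ commutes with $x$ as well, which gives \eqref{eq:Pearson}. The operator $S\partial$ is symmetric and does not raise degrees, so $S\partial P_n=P_n\La_n$, where $\La_n$ is found from the leading coefficient. The second formula in \eqref{eq:ode} follows from \eqref{eq:Pearson}.
\end{proof}

Assume that $W$ has the Hahn property. Write $P_m=x^m+m\,a_mx^{m-1}+\cdots$ and $F_m=P_m/m!$. The coefficient of $x^{m-1}$ in \eqref{eq:ode} gives
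\begin{equation}\label{eq:sylvester}
a_m\La_m-\La_{m-1}a_m=(m-1)\Phi_1+\Psi_0.
\end{equation}
The recurrence relations of the polynomials and of their derivatives are the cases $k=0,1$ of
\begin{gather}
x\,\partial^kF_m=(m+1-k)\,\partial^kF_{m+1}+\partial^kF_m\,B(m,k)+\partial^kF_{m-1}\,G(m,k),\label{eq:reck}\\
B(m,k)=(m-k)a_m-(m+1-k)a_{m+1}.\label{eq:B}
\end{gather}
Subtracting the case $k=1$ from the derivative of the case $k=0$ gives
\begin{equation}\label{eq:structure}
F_m=F_{m+1}'+F_m'\,b_m+F_{m-1}'\,c_m,
\end{equation}
where $b_m=a_m-a_{m+1}$, $c_m=G(m,0)-G(m,1)$, and we set $b_0=c_0=c_1=0$. By repeated differentiation, \eqref{eq:reck} holds for all $k\leq m$, with $G(m,k)=G(m,0)-kc_m$.

If the $k$-th derivatives are orthogonal, and $H(m,k)$ is the squared norm of $\partial^kF_m$, then \eqref{eq:favard} reads
\begin{equation}\label{eq:Hmk}
(m-k)H(m,k)=H(m-1,k)G(m,k),\qquad H(m,k)B(m,k)\ \text{ is Hermitian}.
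\end{equation}
By \eqref{eq:ode} we have $H(m,1)=-H(m,0)\La_m$, and therefore
\begin{equation}\label{eq:G1}
G(m,1)=\la_{m-1}^{-1}\,G(m,0)\,\la_m,\qquad m\geq2.
\end{equation}

\subsection{Two difference equations}

Let $\ell(n)=1$, or $\ell(n)=n+2\nu+1$ with $\nu>-1$.

\begin{lem}\label{lem:difference}
Let $a_m$ and $\chi_m$, $m\geq1$, be arbitrary matrices. Define $B(m,k)$ by \eqref{eq:B}, and put $G(1,0)=\chi_1/\ell(2)$ and
\begin{equation}\label{eq:G}
G(m,k)=\frac{\ell(m+k-1)}{\ell(2m)\,\ell(2m-2)}\,\chi_m,\qquad m\geq2.
\end{equation}
Let $F_m$ be generated from $F_0=I$ by \eqref{eq:reck} with $k=0$. Then \eqref{eq:reck} holds for $k=1$ if and only if
\begin{gather}
\chi_{m+1}-\chi_m=\ell(2m)\bigl(a_m^2-2a_ma_{m+1}+a_{m+1}^2\bigr),\qquad m\geq1,\label{eq:E0}\\
\chi_m\bigl(\ell(2m)a_m-\ell(2m+1)a_{m+1}\bigr)=\bigl(\ell(2m-3)a_{m-1}-\ell(2m-2)a_m\bigr)\chi_m,\quad m\geq2.\label{eq:E1}
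\end{gather}
\end{lem}

\begin{proof}
Define a linear map $Y$ from $\C^N[x]$ to $\C^N[x]$ modulo constants by
\[
YF_m=F_{m+1}+F_mb_m+F_{m-1}c_m,
\]
read column by column. The case $k=1$ of \eqref{eq:reck} is equivalent to \eqref{eq:structure}, which says that $Y$ is integration. The map $X=x-Y$ vanishes on constants, and $XF_m=mF_{m+1}+F_mB(m,1)+F_{m-1}G(m,1)$.

Integration satisfies $XY=Yx$. Conversely, assume this relation and let $v\in\C^N$. We have $Yv=xv$. If $Y(x^{j-1}v)=x^jv/j$, then $jY(x^jv)=x^{j+1}v-Y(x^jv)$. So $Y$ is integration, by induction on $j$.

It remains to compare $XYF_m$ with $Y(xF_m)$. The coefficients of $F_{m+2}$ agree, those of $F_{m+1}$ agree by \eqref{eq:B}, and those of $F_{m-2}$, $m\geq3$, agree by \eqref{eq:G}. The coefficients of $F_m$, $m\geq1$, and of $F_{m-1}$, $m\geq2$, agree if and only if
\begin{align*}
G(m+1,m+2)-G(m,m-1)&=b_mB(m,0)-B(m,1)b_m,\\
G(m,1)b_m-c_mB(m,0)&=b_{m-1}G(m,0)-B(m-1,1)c_m.
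\end{align*}
Substituting \eqref{eq:B} and \eqref{eq:G} gives \eqref{eq:E0} and \eqref{eq:E1}.
\end{proof}

\subsection{Rational solutions}\label{ssec:rational}

We collect some identities that are needed in both the construction and the classification. In this subsection $a(z)$ is any function of the form \eqref{eq:a}. The matrices $E,A_0,R_\xi,L_\xi$ are arbitrary, and $\Xi$ is a finite set of real numbers, which are positive in the quadratic case. Throughout we write
\[
z=m+\nu,\qquad \hat f(z)=f(z)f(z+1),\qquad \beta_k(f)=(m-k)f(z)-(m+1-k)f(z+1).
\]
Then $\ell(2m)=\eta(z+1)-\eta(z)$, and
\begin{equation}\label{eq:beta}
\beta_k(f_\xi)=-(\nu+k-\xi)\hat f_\xi,\qquad \beta_k(g_\xi)=-\de(\nu+k,\xi)\,\hat g_\xi,\qquad
\frac{\hat g_\xi(z)}{\hat f_\xi(z)}=\rho_\xi(z)\frac{\hat g_\xi(z-1)}{\hat f_\xi(z-1)}.
\end{equation}
For large $z$ we have $\rho_\xi(z)>1$. The $\rho_\xi$ are multiplicatively independent: if $\xi$ is the largest label in a non-trivial product of their powers, then the product has a zero or a pole at $z=\xi+1$.

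Put $h_{\xi,\zeta}=\de(\xi+1,\zeta)L_\xi R_\zeta-\de(\xi-1,\zeta)R_\zeta L_\xi$. Multiplying out shows that $a(z)^2-2a(z)a(z+1)+a(z+1)^2$ is the sum of the following terms, where $\xi$ and $\zeta$ run through $\Xi$.
\begin{itemize}
\item[(a)] $(\zeta-\xi+1)\hat f_\xi\hat f_\zeta\,R_\xi R_\zeta$.
\item[(b)] $\hat g_\xi\hat f_\zeta\,h_{\xi,\zeta}$.
\item[(c)] $\hat f_\xi\bigl(2R_\xi A_0-(2z-\xi)[A_0,R_\xi]-[E,R_\xi]\bigr)$ in the linear case, and\\
$\hat f_\xi\bigl(\hat u\,((\xi+1)A_0R_\xi-(\xi-1)R_\xi A_0)-[E,R_\xi]\bigr)$ in the quadratic case.
\item[(d)] $[L_\xi,A_0]$ in the linear case. In the quadratic case, the terms (a) and (c) with $L_\xi,L_\zeta$ in place of $R_\xi,R_\zeta$, and with $-\xi,-\zeta$ in place of $\xi,\zeta$ in the scalar factors.
\item[(e)] $(u(z)-u(z+1))^2A_0^2-(u(z)-u(z+1))[E,A_0]$.
\end{itemize}
The terms (c), and the terms (b) with $\xi\neq\zeta$, vanish identically if and only if
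\begin{equation}\label{eq:relations}
\begin{aligned}
&h_{\xi,\zeta}=0\quad\text{for }\xi\neq\zeta,\\
&[A_0,R_\xi]=0,\quad [E,R_\xi]=2R_\xi A_0&&\text{(linear case)},\\
&[E,R_\xi]=0,\quad(\xi+1)A_0R_\xi=(\xi-1)R_\xi A_0&&\text{(quadratic case)}.
\end{aligned}
\end{equation}
Suppose that only the terms with $h_{\xi,\xi}$ and $A_0^2$ remain. Then \eqref{eq:E0} with $a_m=a(z)$ telescopes, and its solutions are $\chi_m=\chi(z)$, where
\begin{equation}\label{eq:chi}
\chi(z)=\chi_\infty+s(z)A_0^2-\sum_{\xi\in\Xi}\frac{h_{\xi,\xi}}{\eta(z)-\eta(\xi)}.
\end{equation}
Here $\chi_\infty$ is a constant matrix, $s(z)=z$ in the linear case and $s(z)=-z^{-2}$ in the quadratic case.

\section{The orthogonal polynomials and their weights}\label{sec:proofsfamilies}

This section contains the proofs for Section \ref{sec:families}. They use the following lemma, which is verified in Appendix \ref{app:relations}.

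\begin{lem}\label{lem:model}
The matrices of Definition \ref{def:data} satisfy \eqref{eq:relations}, \eqref{eq:chi} and
\begin{equation}\label{eq:RR}
(\zeta-\xi+1)R_\xi R_\zeta+(\xi-\zeta+1)R_\zeta R_\xi=0.
\end{equation}
\end{lem}

\subsection{Three-term recurrence relation and squared norms}

\begin{proof}[Proof of Theorem \ref{thm:recurrence}]
By \eqref{eq:parameters} the diagonal matrices $H_0^{(\nu)}$ and $C_n$ are positive, and $\nu>\xi$ for all $\xi\in\Xi$. Suppose that $R_\xi e_\bj=c\,e_{\bj'}$ with $c\neq0$. The entries $(\bj',\bj)$ and $(\bj,\bj')$ of $B_m$ are $c\beta_0(f_\xi)$ and $c\beta_0(g_\xi)$. All other off-diagonal entries of $B_m$ vanish, and its diagonal is real. So \eqref{eq:favard} amounts to
\begin{equation}\label{eq:normratio}
\frac{(H_m^{(\nu)})_{\bj',\bj'}}{(H_m^{(\nu)})_{\bj,\bj}}=\frac{\de(\nu,\xi)}{\nu-\xi}\,\frac{\hat g_\xi(z)}{\hat f_\xi(z)}.
\end{equation}
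This holds for $m=0$ by definition. It follows for all $m$ from \eqref{eq:beta}, since $\chi_{\bj'}=\rho_\xi\chi_\bj$. The functions $\chi_\bj$ are distinct, so a matrix that commutes with all $C_m$ is diagonal. If it also commutes with $B_0$, it is scalar. This proves (i).

For (ii) we apply Lemma \ref{lem:difference} to $a_m=a(z)$ and $\chi_m=\chi(z)$. By Lemma \ref{lem:model} the terms (a) cancel, and the terms (c) and the terms (b) with $\xi\neq\zeta$ vanish. The adjoint relations dispose of (d), and $[E,A_0]=0$. Hence \eqref{eq:chi} gives \eqref{eq:E0}.

Conjugation by $\chi(z)$ multiplies $R_\xi$ by $\rho_\xi(z)$ and $L_\xi$ by $1/\rho_\xi(z)$, and it fixes $E$ and $A_0$. For the term $f_\xi R_\xi$ of $a$, \eqref{eq:E1} is therefore the identity
\[
\rho_\xi(z)\bigl(\ell(2m)f_\xi(z)-\ell(2m+1)f_\xi(z+1)\bigr)=\ell(2m-3)f_\xi(z-1)-\ell(2m-2)f_\xi(z),
\]
in which both sides equal $\de(z-1,\xi)\hat f_\xi(z-1)$. In the quadratic case this also covers $g_\xi=f_{-\xi}$ and $u=f_0$. In the linear case the terms with $1$ and $u$ satisfy \eqref{eq:E1} trivially. So \eqref{eq:reck} holds for $k=1$, and in monic form this is the recurrence relation for the parameter $\nu+1$.
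\end{proof}

\subsection{Differential operators}

\begin{proof}[Proof of Theorem \ref{thm:operators}]
Define $D(y)$ on $\C^N[x]$ by the stated eigenvalues. We have to show that its threefold commutator with $x$ vanishes.

First take $y=\eta(\nu+\frac12)$, and apply Proposition \ref{prop:Pearson} with $\tW=W^{(\nu+1)}$. The matrix $\La_m=-m^2(H_m^{(\nu)})^{-1}H_{m-1}^{(\nu+1)}$ is diagonal. By \eqref{eq:normratio} the quotient of its entries at $\bj'$ and $\bj$ is
\[
\frac{(\nu-\xi)\,\de(\nu+1,\xi)}{(\nu+1-\xi)\,\de(\nu,\xi)}=\frac{y-\eta(\xi+\frac12)}{y-\eta(\xi-\frac12)}.
\]
By \eqref{eq:G1} and \eqref{eq:G} it depends on $m$ only through the factor $m\ell(m)=\eta(m+\nu+\frac12)-y$. So $D(y)$ is a multiple of $\Phi\partial^2+\Psi\partial$.

A differential operator $D$ of order at most two that does not raise degrees satisfies $\partial D=D_1\partial$, with $D_1$ of the same kind. By Theorem \ref{thm:recurrence}(ii), the claim for $(\nu,y)$ thus implies the claim for $(\nu+1,y)$. For large $\nu$ it therefore holds at the $r+2$ points $y=\eta(\nu-k+\frac12)$, $0\leq k\leq r+1$. Since $D(y)$ has degree $r+1$ in $y$, it then holds for all $y$. Each matrix entry of the threefold commutator in the basis $P_n^{(\nu)}e_\bj$ is a rational function of $\nu$ without poles in the range \eqref{eq:parameters}. So the claim holds in this whole range.

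The coefficient of $y^r$ in $D(y)$ has the eigenvalues $-n\ell(n)-V$, up to an additive constant. The operator with these eigenvalues is identified with $\cD$ in Appendix \ref{app:operator}.
\end{proof}

\subsection{The weight and the Rodrigues formula}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
We first check that $w_t$ is integrable for $t$ in the spectrum of $\cM$. In case (H) there is no condition. In case (L) the matrix $M$ is triangular, and the eigenvalues of $\cM$ are at least $-\sum_id_i>-\nu-1$. In case (J) the matrix $M$ is Hermitian. Expand $a(z)=-M/z+A/z^2+\cdots$ and $\chi(z)=I-X/z^2+\cdots$. The leading terms of \eqref{eq:E0} give $X=M^2-[M,A]$. Since $\rho_\xi(z)>1$ for large $z$, the largest entry of $X$ is the one at $\bj=\bo$, which is
\[
\theta^2+\sum_i(\om_i^2-\mu_i^2)<(\nu+1)^2.
\]
For a unit eigenvector $v$ of $M$ we have $v^*Xv=v^*M^2v$. So $\|M\|<\nu+1$, and the spectrum of $\cM$ lies in $(-2\nu-2,2\nu+2)$, as required.

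The operator $\cD$ has an orthogonal basis of eigenvectors with real eigenvalues. So it is symmetric, and $[\cD,x]=2\sigma\partial+\tau+2M$ is skew-symmetric. This gives
\[
\int\bigl(j\sigma x^{j-1}+(\tau+\cM)x^j\bigr)\,dW^{(\nu)}=0,\qquad j\geq0,
\]
which determines all moments from $H_0^{(\nu)}$. Since $(\sigma w_t)'=(\tau+t)w_t$, the function $w_\cM(x)(H_0^{(\nu)})$ has the same moments. It is exponentially integrable. The growth of its moments shows that the positive measure $W^{(\nu)}$ is exponentially integrable too. Both Fourier transforms are therefore analytic in a strip and have the same Taylor series, so the measures coincide. The same argument turns \eqref{eq:Pearson} into
\begin{equation}\label{eq:pointwise}
W^{(\nu+1)}=W^{(\nu)}\Phi,\qquad \partial W^{(\nu+1)}=W^{(\nu)}\Psi.
\end{equation}

The matrix $W^{(\nu)}(x)$ is a positive multiple of $e^{cM^*}W^{(\nu)}(x_0)e^{cM}$, where $c=\int_{x_0}^x\sigma^{-1}$. So its rank does not depend on $x$. By \eqref{eq:pointwise} the rank of $W^{(\nu+k)}$ does not increase with $k$. For large $k$ the ranges of $W^{(\nu+k)}(x)$ and $W^{(\nu+k+1)}(x)$ are thus equal, and they contain the range of $\partial W^{(\nu+k+1)}(x)$. Then this range does not depend on $x$, and it is $\C^N$ because $H_0^{(\nu+k+1)}>0$. Hence $W^{(\nu)}(x)>0$.

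Finally, \eqref{eq:pointwise} and \eqref{eq:ode} give $\partial\bigl(W^{(\nu+1)}P_{n-1}^{(\nu+1)}\bigr)=W^{(\nu)}P_n^{(\nu)}\la_n$. Iteration gives the Rodrigues formula up to a constant matrix on the right, which is found by integrating against $x^n$.
\end{proof}

\section{Proof of the classification}\label{sec:proofsclass}

In Theorem \ref{thm:classification}, (iii) implies (i) by Theorem \ref{thm:recurrence}. Section \ref{ssec:diagonal} shows that (i) implies (ii), and Sections \ref{ssec:ladder} and \ref{ssec:lowest} show that (ii) implies (iii). Theorem \ref{thm:line} is proved in Section \ref{ssec:line}.

\subsection{Diagonal squared norms}\label{ssec:diagonal}

Assume (i). Then $\la_m$ and $G(m,k)$ are real diagonal matrices, with entries $\la^s(m)$ and $G^s(m,k)$, say. By \eqref{eq:G1},
\[
G^s(m,k)=G^s(m,0)\,\la^s(m+k-1)/\la^s(m-1).
\]
By \eqref{eq:sylvester}, each entry of $a_m$ is a rational function $a_{st}(m)$ for large $m$.

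Suppose that the polynomials $\la^s$ and $\la^t$ are not proportional. We claim that $a_{st}=a_{ts}=0$. By \eqref{eq:Hmk} and \eqref{eq:B} it suffices to show that one of them vanishes. We may assume that $\la^s$ has a zero $-\gamma$, so that $\la^t(-\gamma)\neq0$. From \eqref{eq:Hmk} for $m$ and $m-1$ we get
\[
G^s(m,k)\,B_{st}(m,k)\,\overline{B_{ts}(m-1,k)}=G^t(m,k)\,\overline{B_{ts}(m,k)}\,B_{st}(m-1,k),\qquad 0\leq k<m.
\]
Both sides have degree at most three in $k$, so for large $m$ this holds for all real $k$. Take $k=1-m-\gamma$. Then one of the rational functions $B_{ts}(m,1-m-\gamma)$ and $B_{st}(m-1,1-m-\gamma)$ vanishes identically. So $f=a_{ts}$ or $f=a_{st}$ satisfies
\[
(2m+c)f(m)=(2m+c+1)f(m+1)
\]
for some constant $c$. A non-zero rational function has $f(m+1)/f(m)=1+j/m+O(m^{-2})$ with $j\in\Z$, whereas here $j=-\frac12$. This proves the claim.

Let $\Pi$ be the coordinate projection onto a maximal set of indices $s$ with proportional $\la^s$. By the claim and \eqref{eq:reck}, for a large fixed $k$ the matrix $\Pi$ commutes with all $\partial^kF_m$, $m\geq k$. These are eigenfunctions of $\Phi\partial^2+(\Psi+k\Phi')\partial+\La_k$ with diagonal eigenvalues, and their columns span $\C^N[x]$. So $\Pi$ commutes with $\Phi$ and $\Psi$. By \eqref{eq:Pearson} we have $\int dW\,(jx^{j-1}\Phi+x^j\Psi)=0$, and $\la_{j+1}$ is invertible. By induction $\Pi$ commutes with all $H_0^{-1}\int x^j\,dW$. Hence $\Pi=I$, which is (ii).

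\subsection{Ladder operators}\label{ssec:ladder}

Assume (ii). Since every $\la_m$ has negative eigenvalues, we can write $\la_m=-\ell(m)K$, where $K$ is diagonalisable with positive eigenvalues. Here either $\ell=1$, which is the linear case, or $\ell(m)=m+2\nu+1$ with $\nu>-1$, which is the quadratic case. In the linear case we fix an arbitrary real $\nu$ for the moment.

For $m\geq1$ the matrix $H(m,0)K$ is Hermitian, so $K$ commutes with $G(m,0)$ for $m\geq2$. By \eqref{eq:G1}, $G(m,k)$ has the form \eqref{eq:G}. Each $\chi_m$ is a positive multiple of $H_{m-1}^{-1}H_m$, so it is diagonalisable with positive eigenvalues. By Lemma \ref{lem:difference}, the equations \eqref{eq:E0} and \eqref{eq:E1} hold.

We write $X^\dagger=H(m,1)^{-1}X^*H(m,1)$. This adjoint depends on $m$.

\begin{lem}\label{lem:partial}
There is a function $a$ as in Section \ref{ssec:rational} such that for all large $m$ we have $a_m=a(z)$ and
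\begin{equation}\label{eq:adjoint}
E^\dagger=E,\qquad A_0^\dagger=A_0,\qquad L_\xi^\dagger=t_\xi R_\xi,\qquad
t_\xi=\frac{\nu+1-\xi}{\de(\nu+1,\xi)}\,\frac{\hat f_\xi(z)}{\hat g_\xi(z)}\in\R\setminus\{0\}.
\end{equation}
\end{lem}

\begin{proof}
Decompose every matrix as $X=\sum_{q>0}X^q$, where $KX^qK^{-1}=qX^q$. By \eqref{eq:Hmk} we have $B(m,1)^\dagger=B(m,1)$ and $B(m,0)^\dagger=K^{-1}B(m,0)K$. Since $K^\dagger=K$, this means
\begin{equation}\label{eq:Bq}
\bigl(B(m,k)^{1/q}\bigr)^\dagger=q^{k-1}B(m,k)^q,\qquad k=0,1.
\end{equation}
Put $p_q(z)=m\ell(m)-q(m-1)\ell(m-1)$. Let $\cF_q$ be the two-dimensional space of functions $p/p_q$ with $\deg p\leq1$. By \eqref{eq:sylvester}, $a_m^q=a^q(z)$ for large $m$, where $a^q$ has entries in $\cF_q$, and then $B(m,k)^q=\beta_k(a^q)$. The map $(\beta_0,\beta_1)$ is injective on $\cF_q$, because $\beta_0(f)=\beta_1(f)=0$ implies $f(z)=f(z+1)=0$.

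The space $\cF_1$ has the basis $1,u$. By \eqref{eq:Bq} and injectivity, both coefficients of $a^1$ are self-adjoint.

Let $q\neq1$. In the linear case $p_q$ has one real zero $\xi$, and $\cF_q$ has the basis $f_\xi,1$. In the quadratic case
\[
p_q(z)=(1-q)\bigl(z^2-\nu(\nu+1)\bigr)+(1+q)z.
\]
The discriminant is at least $4q$, so there are two distinct real zeros, and the corresponding $f_\xi$ form a basis of $\cF_q$. The zeros of $p_{1/q}$ are their negatives. In both cases, then, a zero $\xi$ of $p_q$ gives a pair $f_\xi\in\cF_q$, $g_\xi\in\cF_{1/q}$. The pairs that come from $p_q$ and $p_{1/q}$ match a basis of $\cF_q$ with a basis of $\cF_{1/q}$.

We have $p_q(\nu+1)\neq0$, and in the quadratic case also $p_q(-\nu-1)\neq0$. So $t_\xi$ is finite and non-zero. The equation $p_q(\xi)=0$ reads $(\nu-\xi)\de(\nu+1,\xi)=q(\nu+1-\xi)\de(\nu,\xi)$, and by \eqref{eq:beta} this gives
\[
q^{k-1}\beta_k(f_\xi)=t_\xi\,\beta_k(g_\xi),\qquad k=0,1.
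\]
Now \eqref{eq:Bq} and injectivity show that the adjoint of the coefficient of $g_\xi$ in $a^{1/q}$ is $t_\xi$ times the coefficient of $f_\xi$ in $a^q$. Summing over $q$ gives the lemma. In the quadratic case we use $f_{-\xi}=g_\xi$ to keep only positive labels. A zero $\xi=0$ has $t_0=1$, so it adds a self-adjoint term to $A_0$.
\end{proof}

We remove from $\Xi$ the labels with $R_\xi=0$, and we put $R_\xi=L_\xi=0$ for $\xi\notin\Xi$.

\begin{prop}\label{prop:ladder}
The relations \eqref{eq:relations} hold, and $[E,A_0]=0$. There is a function $\chi$ of the form \eqref{eq:chi} such that $a_m=a(z)$ and $\chi_m=\chi(z)$ for all $m\geq1$. Its values commute with each other and with $E$ and $A_0$, and
\begin{equation}\label{eq:multiplier}
\chi(z)R_\xi=\rho_\xi(z)R_\xi\chi(z),\qquad \chi(z)L_\xi=\rho_\xi(z)^{-1}L_\xi\chi(z).
\end{equation}
The matrices $E,A_0,R_\xi,L_\xi,\chi(z)$ act irreducibly on $\C^N$, and $t_\xi>0$ for $\xi\in\Xi$ and large $m$.
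\end{prop}

\begin{proof}
We say that a matrix $X$ has multiplier $\rho$ if $\chi_mX\chi_m^{-1}=\rho(z)X$ for all large $m$. By \eqref{eq:Hmk}, the adjoint at level $m-1$ is the adjoint at level $m$ followed by $X\mapsto\chi_mX\chi_m^{-1}$. So \eqref{eq:adjoint} and \eqref{eq:beta} show that $R_\xi$ and $L_\xi$ have multipliers $\rho_\xi$ and $1/\rho_\xi$, and that $E$ and $A_0$ have multiplier $1$.

Fix a large $m$ and put $Z=\chi_{m+1}-\chi_m$. By \eqref{eq:E0}, $Z$ is $\ell(2m)$ times the sum of the terms (a)--(e). Group them by multiplier as $Z=\sum_\rho Z_\rho$, and let $\rho\neq1$. By \eqref{eq:adjoint}, $Z_\rho^\dagger$ has multiplier $1/\rho$. The trace is invariant under conjugation, so
\[
\tr(\chi_mZ_\rho^\dagger)=\tr(\chi_{m+1}Z_\rho^\dagger)=0,\qquad \tr(Z_{\rho'}Z_\rho^\dagger)=0\quad\text{for }\rho'\neq\rho.
\]
Hence $\tr(Z_\rho Z_\rho^\dagger)=0$, and $Z_\rho=0$. As the $\rho_\xi$ are multiplicatively independent, this gives \eqref{eq:relations}. It also shows that $Z$ has multiplier $1$, so the $\chi_m$ with large $m$ commute.

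By \eqref{eq:Hmk}, both $\chi_m$ and $\chi_{m+1}$ are self-adjoint at level $m$. So are $h_{\xi,\xi}$ and $A_0^2$, while $[E,A_0]$ is skew-adjoint. Hence $[E,A_0]=0$, and \eqref{eq:chi} gives $\chi_m$ for large $m$. The commutation relations hold for infinitely many $z$, and therefore identically.

For the same reason the rational functions $a$ and $\chi$ satisfy \eqref{eq:E0} and \eqref{eq:E1} identically. For $m\geq2$ we have $\ell(2m-3)>0$, and $\chi_m$ is invertible. So these equations express $a_{m-1}$ and $\chi_{m-1}$ in terms of $a_m$, $a_{m+1}$ and $\chi_m$. By downward induction, $a$ and $\chi$ are regular at $z=m+\nu$ for all $m\geq1$, with values $a_m$ and $\chi_m$.

A matrix that commutes with $E,A_0,R_\xi,L_\xi,\chi(z)$ thus commutes with all $P_n$, so it is scalar. For a fixed large $m$, the algebra generated by these matrices is closed under $\dagger$, by \eqref{eq:adjoint} and \eqref{eq:chi}. Hence it acts irreducibly.

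Finally, suppose that $\xi\in\Xi$ and $\xi\geq\nu+1$. Choose $m\geq2$ with $\xi<z\leq\xi+1$. In the quadratic case $z>1$, so in both cases $\eta(\xi-1)<\eta(z)\leq\eta(\xi+1)$. By \eqref{eq:multiplier},
\[
\bigl(\eta(z)-\eta(\xi+1)\bigr)\chi_mR_\xi=\bigl(\eta(z)-\eta(\xi-1)\bigr)R_\xi\chi_m.
\]
Since $\chi_m$ is diagonalisable with positive eigenvalues, this forces $R_\xi=0$, a contradiction. So $\xi<\nu+1$, and $t_\xi>0$.
\end{proof}

\subsection{The lowest vector}\label{ssec:lowest}

Take the joint eigenspace of the matrices $\chi(z)$ whose eigenvalue is smallest for large $z$. By \eqref{eq:multiplier}, every $L_\xi$ vanishes on it. It contains a common eigenvector $v$ of $E$ and $A_0$, with real eigenvalues $e$ and $\alpha$. Let $\mu_1<\dots<\mu_r$ be the labels $\xi$ with $R_\xi v\neq0$. Since $h_{\xi,\xi}v=\de(\xi+1,\xi)\,t_\xi R_\xi^\dagger R_\xi v$, the eigenvalue of \eqref{eq:chi} on $v$ is
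\begin{equation}\label{eq:chiv}
\chi_v(z)=c+\alpha^2s(z)-\sum_{i=1}^r\frac{h_i}{\eta(z)-\eta(\mu_i)},\qquad h_i>0.
\end{equation}

We assign the linear case with $\alpha=0$ to (H), the linear case with $\alpha\neq0$ to (L), and the quadratic case to (J). In (H) and (J) we have $c>0$, since $\chi_v(z)>0$ for large $z$. A dilation of $x$ by a real factor $b$ multiplies $a$ by $b$ and $\chi$ by $b^2$. So we can arrange $c=1$ in (H) and (J), and $\alpha=1$ in (L).

As a function of $y=\eta(z)$, \eqref{eq:chiv} increases between its poles. It therefore has zeros $\eta(\om_i)$ with $\mu_1<\om_1<\dots<\mu_r<\om_r$. In (L) it has one more zero, which lies to the left of all poles. In the linear case we may translate $\nu$, $z$ and all labels together, and in (L) we use this to put the extra zero at $0$. In (J) there is one more zero $y=\theta^2$ if $\alpha\neq0$. It is positive and smaller than all $\mu_i^2$. If $\alpha=0$ we put $\theta=0$. In all cases
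\[
\chi_v(z)=\chi^\circ(z)\prod_{i=1}^r\frac{\eta(z)-\eta(\om_i)}{\eta(z)-\eta(\mu_i)}.
\]
In (J) the residue at $y=0$ shows that we can choose the sign of $\theta$ so that $\alpha=\theta\prod_i\om_i/\mu_i$.

\begin{lem}\label{lem:strings}
The numbers $d_i=\om_i-\mu_i$ are integers, and \eqref{eq:parameters} holds.
\end{lem}

\begin{proof}
Fix $\mu=\mu_i$ and put $v_j=R_{\mu+j-1}\cdots R_{\mu+1}R_\mu v$. Let $d\geq1$ be the largest index with $v_d\neq0$. By \eqref{eq:multiplier}, the eigenvalue of $\chi$ on $v_j$, $1\leq j\leq d$, is
\begin{equation}\label{eq:chij}
\chi_v\cdot\frac{(y-\eta(\mu-1))(y-\eta(\mu))}{(y-\eta(\mu+j-1))(y-\eta(\mu+j))}.
\end{equation}
The second factor has a simple pole at $\eta(\mu+j)$.

Let $\zeta=\mu+d$. Then $R_\zeta v_d=0$, and $L_\zeta v_d=0$ by \eqref{eq:relations}. By \eqref{eq:chi}, the function \eqref{eq:chij} with $j=d$ has no pole at $\eta(\zeta)$. So $\chi_v(\zeta)=0$, and $\mu_i+d=\om_{i'}$ for some $i'\geq i$.

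Suppose that a larger label $\mu_k$ leads to the same $i'$. Then $\mu_k=\mu+j$ for an integer $j$ with $1\leq j<d$. So \eqref{eq:chij} has a double pole at $\eta(\mu_k)$, which contradicts \eqref{eq:chi}. The map $i\mapsto i'$ is thus injective. As $i'\geq i$, it is the identity, and $d_i=d$.

We know that $\chi_v$ is finite and positive at $\nu+1,\nu+2,\dots$. For $r=0$ this gives $\om_0<\nu+1$. For $r\geq1$, none of these points lies in $[\mu_r,\om_r]$. This interval has length at least one, so $\om_r<\nu+1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:classification}]
By Lemma \ref{lem:strings} we can form the matrices of Definition \ref{def:data} with these parameters, acting on a second copy of a space $\C^{N'}$. They act irreducibly, and every $L_\xi$ annihilates $e_\bo$. A translation of $x$ adds a scalar to $E$. So we can arrange that $E$, $A_0$ and $\chi(z)$ have the same eigenvalues on $v$ as on $e_\bo$.

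Let all matrices act on $\C^N\oplus\C^{N'}$. Let $U$ be spanned by $(v,e_\bo)$ and its images under products of the $R_\xi$. The relations \eqref{eq:relations}, \eqref{eq:chi} and \eqref{eq:multiplier} hold on both summands. They show that each spanning vector of $U$ is an eigenvector of $E$, $A_0$, $\chi(z)$ and $h_{\xi,\xi}$, or zero, and they allow us to move $L_\xi$ to the right of any $R_\zeta$. So $U$ is invariant. Its joint eigenspace for the eigenvalue $\chi_v$ is the line through $(v,e_\bo)$, so $U$ contains neither $(v,0)$ nor $(0,e_\bo)$. Both summands are irreducible, and hence $U$ is the graph of an isomorphism.

After a congruence, therefore, $P_n=P_n^{(\nu)}$ for all $n$. By \eqref{eq:favard} the matrix $H_0^{-1}H_0^{(\nu)}$ commutes with all $B_n$ and $C_n$, so it is scalar. Thus $W$ has the moments of a multiple of $W^{(\nu)}$, and Theorem \ref{thm:weight} gives (iii).

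For the uniqueness, note that the support determines the type, and that the ratio of $G(m,1)$ to $G(m,0)$ determines $\ell$. For large $m$ the smallest eigenvalue of $\chi_m$ is $\chi_\bo(m+\nu)$, and an equivalence only changes it by a constant factor. Its zeros and poles give the remaining parameters, up to the stated ambiguities.
\end{proof}

\subsection{Weights on the real line}\label{ssec:line}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The weights of type (H) have the Hahn property by Theorem \ref{thm:recurrence}. Conversely, let $W$ have the Hahn property. By Theorems \ref{thm:classification} and \ref{thm:weight} it suffices to show that $\phi=0$. As in the derivation of \eqref{eq:pointwise}, $\tW$ has the density $W\Phi$, and $\tW'=W\Psi$. In particular, $\Phi(x)$ has non-negative eigenvalues and $\Psi(x)$ has real eigenvalues.

\emph{Step 1. The eigenvalues of $\Phi$.} We have $\tr\Phi\geq0$ on $\R$. We also have $\tr\phi\leq0$, because $\tr\la_n<0$ for all $n\geq1$. So $\tr\Phi$ is constant and $\tr\phi=0$. The eigenvalues of $\Phi(x)$ are then bounded, and its characteristic polynomial does not depend on $x$. For large $x$ the eigenvalues of $\Psi(x)$ are negative, so $\tW'(x)<0$. Since $\tW\geq0$ everywhere, $\tW(x)$ is invertible at such $x$. Hence $\det\Phi$ is a non-zero constant.

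\emph{Step 2. A factorisation of $W$.} Now $W'=W\Gamma_1$, where $\Gamma_1=(\Psi-\Phi')\Phi^{-1}$ is a polynomial. So $W$ extends to an entire function with invertible values. On $\R$ we have $\partial^jW=W\Gamma_j=\Gamma_j^*W$ with polynomials $\Gamma_j$. Consider the linear equations
\[
X\,\Gamma_j(x)=\Gamma_j(x)^*X,\qquad j\geq1.
\]
Let $X$ be a solution at a real point $x_0$, and put $U_1=XW(x_0)^{-1}$ and $U_2=W(x_0)^{-1}X$. Then $U_1W$ and $WU_2$ have the same Taylor series at $x_0$, so they are equal. It follows that $U_2$ commutes with all $H_0^{-1}\int x^jW\,dx$, so $U_2$ is scalar.

The solution space is thus $\C W(x_0)$ at every real point, and hence it has dimension one over $\C(x)$. Let $X(x)$ be a polynomial solution whose entries have no common zero. Then $W=wX$ with $w$ entire. Since $\det W=w^N\det X$ has no zeros, $\det X$ is constant, and $Nw'/w=\tr\Gamma_1$ is a real polynomial. After rescaling, $w=e^{-Q}$ with $Q$ a real polynomial. A matrix polynomial that is positive definite on $\R$ equals $T^*T$ on $\R$ for some square matrix polynomial $T$, see \cite[Ch.~12]{GohbLR}. Therefore
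\[
W(x)=e^{-Q(x)}\,T(x)^*T(x),
\]
where $T$ and $T^{-1}$ are polynomials. This factorisation takes the place of the LDU-decomposition in \cite{KoelRR}.

\emph{Step 3. Conjugation by $T$.} The polynomial $K=T\Phi T^{-1}$ is Hermitian with constant positive eigenvalues. So it is bounded, and it is a constant positive definite matrix. Put $\Omega=T'T^{-1}$. Differentiating $\tW=e^{-Q}T^*KT$ gives
\begin{equation}\label{eq:Psihat}
T\Psi T^{-1}=-Q'K+K\Omega+\Omega^*K.
\end{equation}
This polynomial is Hermitian with eigenvalues $O(x)$, so its degree is at most one.

Let $d$ be the larger of the degrees of $Q'$ and $\Omega$, and let $q_d$ and $\Omega_d$ be their coefficients of $x^d$. The coefficient of $x^{jd}$ in $(\partial^jT)T^{-1}$ is $\Omega_d^j$, so $\Omega_d$ is nilpotent. If $d\geq2$, then \eqref{eq:Psihat} shows that $\Omega_d-\frac12q_d$ is skew-adjoint for the inner product defined by $K$. This forces $q_d=0$ and $\Omega_d=0$, a contradiction. So $d\leq1$. As $W$ is integrable, after an affine change of variable we may take $Q=x^2/2$ and $\Omega=\Omega_0+x\Omega_1$. Then \eqref{eq:Psihat} gives
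\begin{equation}\label{eq:trace1}
-\tr\psi=\tr(K-K\Omega_1-\Omega_1^*K).
\end{equation}

\emph{Step 4. A second formula for the trace.} Give $\C^N[x]$ the inner product of the weight $e^{-x^2/2}I$, and consider the non-negative quadratic form
\[
\mathfrak q(f)=\int_\R(f'-\Omega f)^*K(f'-\Omega f)\,e^{-x^2/2}\,dx.
\]
Let $\mathcal P_n$ be the space of polynomials of degree at most $n$. The map $p\mapsto Tp$ is an isometry for $\langle\cdot,\cdot\rangle_W$, and $\mathfrak q(Tp)=\langle p',p'\rangle_{\tW}$. By \eqref{eq:ode} and $\tr\phi=0$, the trace of $\mathfrak q$ on $T\mathcal P_n$ is $-\frac12n(n+1)\tr\psi$.

On the other hand, let $h_m$ be the orthonormal Hermite polynomials. For $f=h_mv$ with $v\in\C^N$,
\[
f'-\Omega f=\sqrt m\,h_{m-1}(I-\Omega_1)v-h_m\Omega_0v-\sqrt{m+1}\,h_{m+1}\Omega_1v.
\]
So the trace of $\mathfrak q$ on $\mathcal P_n$ is
\[
\tfrac12n^2\,\tr\bigl(K-K\Omega_1-\Omega_1^*K+2\,\Omega_1^*K\Omega_1\bigr)+O(n).
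\]
There is a $k$ with $\mathcal P_{n-k}\subset T\mathcal P_n\subset\mathcal P_{n+k}$ for all $n$, and the trace of a non-negative form is monotone in the subspace. So the coefficients of $n^2$ in the two traces agree. By \eqref{eq:trace1} this means $\tr(\Omega_1^*K\Omega_1)=0$, and hence $\Omega_1=0$.

Now $\Omega$ is constant, and $T\Phi''T^{-1}=[[K,\Omega],\Omega]$. By \eqref{eq:Psihat}, the coefficient of $x$ in $T\Psi''T^{-1}$ is $-[[K,\Omega],\Omega]$. Since $\Psi''=0$, we conclude that $\phi=0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:model}}\label{app:relations}

Put $\xi_i=\mu_i+j_i$. The products of the $\rho_\xi$ telescope, so
\begin{equation}\label{eq:telescoped}
\chi_\bj=\chi^\circ\prod_{i=1}^r\frac{(y-\eta(\mu_i-1))(y-\eta(\om_i))}{(y-\eta(\xi_i-1))(y-\eta(\xi_i))},
\end{equation}
where a factor cancels if $j_i=0$ or $j_i=d_i$. Apart from $y=0$ in case (J), the only possible poles are $\eta(\xi_i)$ for $j_i<d_i$ and $\eta(\xi_i-1)$ for $j_i>0$. They are distinct, since elements of different strings differ by more than one.

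Let $j_i<d_i$. At $y=\eta(\xi_i)$ the $i$-th factor of \eqref{eq:telescoped} has a negative residue. The function $\chi^\circ$ is positive there. So is every other factor, because by \eqref{eq:parameters} its zeros and poles all lie on one side of $\eta(\xi_i)$. Hence the square roots in Definition \ref{def:data} are positive.

Let $R_\xi e_\bj=c\,e_{\bj'}$ with $c\neq0$. The residue of $\chi_\bj$ at $\eta(\xi)$ is $-\de(\xi+1,\xi)c^2$. Since $\rho_\xi(\xi)=-\de(\xi-1,\xi)/\de(\xi+1,\xi)$, the residue of $\chi_{\bj'}$ is $\de(\xi-1,\xi)c^2$. So the residue of $\chi$ at $\eta(\xi)$ is $-h_{\xi,\xi}$. In case (J) the residue at $y=0$ is $-A_0^2$. Together with the behaviour at infinity this gives \eqref{eq:chi}. The relations with $E$ and $A_0$ in \eqref{eq:relations} follow directly from Definition \ref{def:data}.

Let $\xi$ and $\zeta$ lie in the same string. Then $R_\xi R_\zeta=0$ unless $\xi=\zeta+1$, which gives \eqref{eq:RR}. For $\xi\neq\zeta$ we have $L_\xi R_\zeta=R_\zeta L_\xi=0$.

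Now let $\xi$ and $\zeta$ lie in different strings. The numbers
\[
\kappa=\frac{\xi-\zeta+1}{\xi-\zeta-1},\qquad \kappa'=\frac{\de(\xi-1,\zeta)}{\de(\xi+1,\zeta)}
\]
are positive, and $\rho_\zeta(\xi)=\kappa\kappa'$, $\rho_\xi(\zeta)=\kappa'/\kappa$. Adding $\zeta$ to $[\bj]$ multiplies the coefficient of $R_\xi$ by $\rho_\zeta(\xi)^{1/2}$, and likewise with $\xi$ and $\zeta$ interchanged. Hence $R_\xi R_\zeta=\kappa R_\zeta R_\xi$ and $L_\xi R_\zeta=\kappa'R_\zeta L_\xi$. These are \eqref{eq:RR} and $h_{\xi,\zeta}=0$. \qed

\section{The coefficients of the operator $\cD$}\label{app:operator}

Write the operator with eigenvalues $m\ell(m)+V$ as
\[
(U_{22}x^2+U_{21}x+U_{20})\partial^2+(U_{11}x+U_{10})\partial+V,
\]
and put $P_m^{(\nu)}=x^m+m\,a\,x^{m-1}+m(m-1)\,p_m\,x^{m-2}+\cdots$, where $a=a(z)$. The constant term of \eqref{eq:reck} for $k=m-1$, together with \eqref{eq:E0}, gives $2p_{m+1}=a_{m+1}^2-\chi_{m+1}/\ell(2m)$. The three highest coefficients of the eigenvalue equation are
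\begin{align*}
(m-1)U_{22}+U_{11}&=\ell(m),\\
(m-1)U_{21}+U_{10}&=\ell(2m-1)\,a+[a,V],\\
U_{20}+\bigl((m-2)U_{21}+U_{10}\bigr)a&=2\ell(2m-2)\,p_m+[p_m,V].
\end{align*}
We also have $[V,R_\xi]=\de(\xi,\xi)R_\xi$ and $[V,L_\xi]=-\de(\xi,\xi)L_\xi$.

In case (J) the first two equations give $U_{22}=I$, $U_{11}=2\nu+2$, $U_{21}=0$ and $U_{10}=2(A_0+R+L)$. Letting $m\to\infty$ in the third gives $U_{20}=-I$.

In cases (H) and (L) the matrix $A_0$ is scalar. The first two equations give $U_{22}=0$, $U_{11}=I$, $U_{21}=-A_0$ and $U_{10}=2L-E-(\nu+1)A_0$. The third becomes
\[
U_{20}=-\chi(z)-A_0a+\tfrac12[a,[a,V]].
\]
As $m\to\infty$ we have $[a,V]\to L$. In case (H) this gives $U_{20}=-I$. In case (L) we have $\chi(z)=z+E+O(1/z)$ and $[E,L]=-2L$, so $U_{20}=-L+L=0$.

In each case the operator equals $-\cD$, which completes the proof of Theorem \ref{thm:operators}.

\begin{thebibliography}{99}

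\bibitem{Beau} A.~Beaudoin, G.~Bergeron, A.~Brillant, J.~Gaboriaud, L.~Vinet, A.~Zhedanov, \emph{Orthogonal polynomials and the deformed Jordan plane}, arXiv:2104.13960.

\bibitem{BonoP} I.~Bono Parisi, I.~Pacharoni, \emph{Singular solutions of the matrix Bochner problem: the $N$-dimensional cases}, arXiv:2411.00798.

\bibitem{CaldC} C.~Calder\'on, M.M.~Castro, \emph{Structural formulas for matrix-valued orthogonal polynomials related to $2\times2$ hypergeometric operators}, arXiv:2105.06991.

\bibitem{CantMV} M.J.~Cantero, L.~Moral, L.~Vel\'azquez, \emph{Matrix orthogonal polynomials whose derivatives are also orthogonal}, J. Approx. Theory \textbf{146} (2007), 174--211.

\bibitem{CaspY} W.R.~Casper, M.~Yakimov, \emph{The matrix Bochner problem}, arXiv:1803.04405.

\bibitem{DamaPS} D.~Damanik, A.~Pushnitski, B.~Simon, \emph{The analytic theory of matrix orthogonal polynomials}, Surv. Approx. Theory \textbf{4} (2008), 1--85.

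\bibitem{DuraG} A.J.~Dur\'an, F.A.~Gr\"unbaum, \emph{Orthogonal matrix polynomials, scalar-type Rodrigues' formulas and Pearson equations}, J. Approx. Theory \textbf{134} (2005), 267--280.

\bibitem{DuraL} A.J.~Dur\'an, P.~L\'opez-Rodr\'\i guez, \emph{Orthogonal matrix polynomials: zeros and Blumenthal's theorem}, J. Approx. Theory \textbf{84} (1996), 96--118.

\bibitem{GohbLR} I.~Gohberg, P.~Lancaster, L.~Rodman, \emph{Matrix Polynomials}, Academic Press, 1982.

\bibitem{Hahn} W.~Hahn, \emph{\"Uber die Jacobischen Polynome und zwei verwandte Polynomklassen}, Math. Z. \textbf{39} (1935), 634--638.

\bibitem{IsmaKR} M.E.H.~Ismail, E.~Koelink, P.~Rom\'an, \emph{Matrix valued Hermite polynomials, Burchnall formulas and non-abelian Toda lattice}, arXiv:1811.07219.

\bibitem{KoelRR} E.~Koelink, A.M.~de los R\'\i os, P.~Rom\'an, \emph{Matrix-valued Gegenbauer polynomials}, arXiv preprint, 2014; published as \emph{Matrix-valued Gegenbauer-type polynomials}, Constr. Approx. \textbf{46} (2017), 459--487.

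\bibitem{KoelR} E.~Koelink, P.~Rom\'an, \emph{Matrix valued Laguerre polynomials}, arXiv:1811.06592.

\bibitem{Krein} M.G.~Krein, \emph{Infinite $J$-matrices and a matrix moment problem}, Dokl. Akad. Nauk SSSR \textbf{69} (1949), 125--128.

\bibitem{Mole} A.I.~Molev, \emph{Gelfand--Tsetlin bases for classical Lie algebras}, arXiv:math/0211289.

\bibitem{NazaT} M.~Nazarov, V.~Tarasov, \emph{Representations of Yangians with Gelfand--Zetlin bases}, arXiv:q-alg/9502008.

\bibitem{PachZ} I.~Pacharoni, I.~Zurri\'an, \emph{Matrix Gegenbauer polynomials: the $2\times2$ fundamental cases}, Constr. Approx. \textbf{43} (2016), 253--271.

\bibitem{PruiR} M.~van Pruijssen, P.~Rom\'an, \emph{Deformation of matrix-valued orthogonal polynomials related to Gelfand pairs}, arXiv preprint, 2016.

\end{thebibliography}

\end{document}
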